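\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\bigO}{\mathcal O}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title[A direct proof of soft/hard edge universality]{A direct proof of
universality when the soft edge meets the hard edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Claeys and Kuijlaars found a universal double scaling limit for unitary
ensembles of positive definite matrices whose equilibrium density vanishes
like a square root at $0$. We give a short proof of their theorem in its full
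generality. The limit is characterized as the reproducing kernel of an
explicit space of entire functions, and convergence follows from Cauchy's
formula and Hermite's interpolation formula. This uses no Riemann--Hilbert
problem and no earlier universality result. A residue calculation then
expresses the kernel through the Hastings--McLeod solution of Painlev\'e~II.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The following question is the starting point of this note.

\begin{description}
\item[Question]
Consider the ensemble
\begin{equation}\label{ensemble}
 Z_{n,N}^{-1}(\det M)^{\alpha}e^{-N\Tr V(M)}\,dM,\qquad \alpha>-1,
\end{equation}
of positive definite $n\times n$ matrices. If a soft edge of the spectrum
falls on the hard edge $0$, then the correlation kernel has a universal
double scaling limit there, by a theorem of Claeys and Kuijlaars \cite{CK}.
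Can this be proved without first finding the asymptotics of the orthogonal
polynomials?
\end{description}

We show that it can. Let $V$ be real analytic on $[0,\infty)$, with
$V(x)/\log x\to+\infty$ as $x\to+\infty$. If $p_0,p_1,\ldots$ are the
orthonormal polynomials for the weight $x^\alpha e^{-NV(x)}$ on $[0,\infty)$,
then the correlation kernel of \eqref{ensemble} is
\[
 K_{n,N}(x,y)=(xy)^{\alpha/2}e^{-\frac N2(V(x)+V(y))}
 \sum_{j=0}^{n-1}p_j(x)p_j(y).
\]
Let $\psi_V$ be the equilibrium density in the field $V$. Its support $S_V$
is a finite union of intervals, and for a suitable constant $\ell$ the
function $U(z)=\int\log|z-t|\,\psi_V(t)\,dt+\ell$ satisfies
\begin{equation}\label{varcond}
 U=V/2\ \text{ on } S_V,\qquad U\le V/2\ \text{ on } [0,\infty),
\end{equation}
see \cite{DKM,ST}. The hypothesis of \cite{CK} is that $\psi_V$ vanishes like
a square root at $0$ and that there are no other singular points, in the
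sense of \cite{DKMVZ}. We call such $V$ \emph{admissible}. Explicitly,
\[
 S_V=\bigcup_{j=1}^J[a_j,b_j],\qquad 0=a_1<b_1<\dots<a_J<b_J,
\]
the density $\psi_V$ is continuous, is positive in the interior of $S_V$ and
vanishes exactly like a square root at each endpoint, and the inequality in
\eqref{varcond} is strict outside $S_V$. An example is
$V(x)=\frac12(x-2)^2$, which gives the semicircle law on $[0,4]$. With
$\omega_V$ the unweighted equilibrium density of the set $S_V$, put
\begin{equation}\label{constants}
 c_{1,V}=\frac\pi2\lim_{x\to0+}\frac{\psi_V(x)}{\sqrt x},\qquad
 c_{2,V}=\frac{2\pi}{c_{1,V}^{1/3}}\lim_{x\to0+}\sqrt x\,\omega_V(x).
\end{equation}

In \cite{CK} the substitution $x\mapsto x^2$ reduces the problem to the main
theorem of Claeys, Kuijlaars and Vanlessen \cite{CKV}. That theorem rests on
a Deift--Zhou steepest descent analysis, with an outer parametrix, Airy
parametrices at the endpoints and a Painlev\'e~II parametrix at the origin.
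Wu, Xu and Zhao \cite{WXZ} treat Gaussian weights with a singularity at the
edge, also by Riemann--Hilbert methods. Shcherbina \cite{Sh} uses Jacobi
matrices for the related case of a quadratically vanishing density.

We work instead with the whole space of polynomials of degree less than $n$,
and find its scaling limit. For $s\in\mathbb R$ put
\[
 \theta(z)=\left(\tfrac43z+s\right)\sqrt{-z},\qquad
 z\in\mathbb C\setminus[0,\infty),
\]
with $\Re\sqrt{-z}>0$. The function $|e^{\theta}|$ extends continuously to
$\mathbb C$, with value $1$ on $[0,\infty)$. Let $\cH=\cH_{\alpha,s}$ be the
space of entire functions $h$ such that
\begin{equation}\label{space}
 \|h\|^2:=\int_0^\infty|h(x)|^2x^\alpha\,dx<\infty,\qquad
 |h(z)|\le C(1+|z|)^C|e^{\theta(z)}|\ \text{ on }\mathbb C,
\end{equation}
for some $C$ that may depend on $h$. The first result is Theorem~1.1 of
\cite{CK}, together with a description of the limit in terms of $\cH$.

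\begin{theorem}\label{thm1}
Let $\alpha>-1$. For every $s\in\mathbb R$ there is a unique function
$k(z,w)=k_\alpha(z,w;s)$ such that for each $w\in\mathbb C$ we have
$k(\cdot,w)\in\cH_{\alpha,s}$ and
\begin{equation}\label{reproducing}
 h(w)=\int_0^\infty h(x)\,k(x,w)\,x^\alpha\,dx\qquad
 \text{for all }h\in\cH_{\alpha,s}.
\end{equation}
Define $\mathbb K_\alpha^{\rm soft/hard}(x,y;s)=(xy)^{\alpha/2}k_\alpha(x,y;s)$.
Let $V$ be admissible, and let $n,N\to\infty$ with
\begin{equation}\label{doublescaling}
 n^{2/3}(n/N-1)\to L\in\mathbb R.
\end{equation}
Then, with $c=c_{1,V}$ and $s=c_{2,V}L$,
\begin{equation}\label{limit}
 \frac1{(cn)^{2/3}}K_{n,N}\left(\frac x{(cn)^{2/3}},\frac y{(cn)^{2/3}}\right)
 \to\mathbb K_\alpha^{\rm soft/hard}(x,y;s)
\end{equation}
uniformly for $x,y$ in compact subsets of $(0,\infty)$.
\end{theorem}

The second result is Theorem~1.2 of \cite{CK}. Let $q$ be the
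Hastings--McLeod solution of
\begin{equation}\label{PII}
 q''=sq+2q^3-\beta,\qquad \beta=\alpha+\tfrac12 .
\end{equation}
For $\beta\ne0$ this is the solution with $q(s)\sim\beta/s$ at $+\infty$ and
$q(s)\sim\sqrt{-s/2}$ at $-\infty$. For $\beta=0$ it is the solution with
$q(s)\sim\Ai(s)$ at $+\infty$. See \cite{FIKN,HM}.

\begin{theorem}\label{thm2}
Write $q=q(s)$ and $r=q'(s)$. The system
\begin{equation}\label{system}
 \frac d{dx}\begin{pmatrix}f\\ g\end{pmatrix}=
 \begin{pmatrix}2q+\alpha/(2x)&2+(q^2+r+\frac s2)/x\\[3pt]
 -2x-q^2+r-\frac s2&-2q-\alpha/(2x)\end{pmatrix}
 \begin{pmatrix}f\\ g\end{pmatrix}
\end{equation}
has exactly one solution on $(0,\infty)$ such that, as $x\to+\infty$,
\begin{equation}\label{fgasympt}
\begin{aligned}
 f(x)&=x^{-1/4}\cos\left(\tfrac43x^{3/2}+sx^{1/2}-\tfrac{\pi\beta}2\right)
   +\bigO(x^{-3/4}),\\
 g(x)&=-x^{1/4}\sin\left(\tfrac43x^{3/2}+sx^{1/2}-\tfrac{\pi\beta}2\right)
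   +\bigO(x^{-1/4}).
\end{aligned}
\end{equation}
In terms of this solution,
\begin{equation}\label{integrable}
 \mathbb K_\alpha^{\rm soft/hard}(x,y;s)=\frac{f(x)g(y)-f(y)g(x)}{\pi(x-y)}.
\end{equation}
\end{theorem}

\begin{remark}
The proof of Theorem~\ref{thm1} has two steps. Cauchy's formula shows that
rescaled weighted polynomials obey the growth bound in \eqref{space}
(Proposition~\ref{upper}). Hermite's formula shows that they approximate
every element of $\cH$ (Proposition~\ref{lower}). In the second step we gain
a factor that decays faster than any power of $n$, so estimates that lose
powers of $n$ are good enough. This is why no parametrices are needed. The
method does not give a rate of convergence in \eqref{limit}.

Painlev\'e theory enters only in Theorem~\ref{thm2}. There we quote the
absence of real poles and the monodromy data of the Hastings--McLeod
solution, as Theorem~\ref{thmPII}. This statement does not involve $V$ or $n$.
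\end{remark}

\begin{remark}
The use of normal families and reproducing kernels of entire functions to
prove universality is due to Lubinsky \cite{Lu1,Lu2}. The closest work at a
soft edge is that of Levin and Lubinsky \cite{LL}, who show in this way that
convergence to the Airy kernel is equivalent to convergence on the diagonal.
The combination of a growth bound with an approximation step is used by
Cronvall and Wennman \cite{CW} for random normal matrices, and by Huang
\cite{Hu} for polynomials in several variables in the bulk.

Several devices below are also borrowed. Letting the equilibrium density
become negative near a critical point is an idea from \cite{CK0}. Placing
zeros at the quantiles of a measure is standard in weighted approximation
\cite{ST,To}. Correcting periods to obtain a single-valued function is in the
spirit of Widom \cite{Wi}. The change of variables in Section~\ref{sec4}
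comes from \cite{CK}.
\end{remark}

\section{A signed measure and its discretization}\label{sec2}

In Sections \ref{sec2} and \ref{sec3} the field $V$ is admissible, $n$ is
large and \eqref{doublescaling} holds, so that $n-N=(L+o(1))n^{1/3}$. We put
\[
 c=c_{1,V},\qquad s=c_{2,V}L,\qquad \gamma=(cn)^{2/3}.
\]
The letter $C$ denotes positive constants that do not depend on $n$.

Let $G(z)=\int\log|z-t|\,\omega_V(t)\,dt-\log\operatorname{cap}S_V$ be the
Green function of $\mathbb C\setminus S_V$. It is continuous on $\mathbb C$,
nonnegative, and zero on $S_V$. If $d(t)$ is the distance from $t$ to the
nearest endpoint of $S_V$, then
\begin{equation}\label{densities}
 \psi_V\asymp d^{1/2},\qquad \omega_V\asymp d^{-1/2}\qquad\text{on }S_V.
\end{equation}
The first relation holds by assumption. The second is a classical property of
finite unions of intervals. We define a signed measure $\nu_n$ of total mass
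$n$ and its potential by
\begin{gather*}
 d\nu_n=\big(N\psi_V+(n-N)\omega_V\big)\,dt,\\
 U_n(z)=NU(z)+(n-N)G(z)=\int\log|z-t|\,d\nu_n(t)+\ell_n,
\end{gather*}
where $\ell_n$ is a constant. Note that $U_n=NV/2$ on $S_V$.

\begin{lemma}\label{potential}
Uniformly for $|z|\le2n^{1/4}$,
\begin{equation}\label{local}
 U_n(z/\gamma)-\tfrac N2\Re V(z/\gamma)=\Re\theta(z)+o(1)\,|z|^{1/2}.
\end{equation}
Moreover,
\begin{equation}\label{global}
 e^{2U_n(x)-NV(x)}\le C(1+x)^{-\alpha-2}\qquad\text{for }x\ge0.
\end{equation}
\end{lemma}

\begin{proof}
The functions $U-\frac12\Re V$ and $G$ are harmonic in a small disk around
$0$ slit along the positive axis. They vanish continuously on the slit and
are invariant under $z\mapsto\bar z$. Schwarz reflection in the variable
$\sqrt{-z}$ therefore gives
\[
 U(z)-\tfrac12\Re V(z)=\Re\big(\sqrt{-z}\,A(z)\big),\qquad
 G(z)=\Re\big(\sqrt{-z}\,B(z)\big),
\]
with $A$ and $B$ analytic at $0$ and real on the real line. Taking normal
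derivatives on the slit, we get $\pi\psi_V=(\sqrt x\,A)'$ and
$\pi\omega_V=(\sqrt x\,B)'$. By \eqref{constants} it follows that $A(0)=0$,
$A'(0)=\frac43c$ and $B(0)=c^{1/3}c_{2,V}$. Hence, for $|z|\le2n^{1/4}$,
\begin{align*}
 N\gamma^{-1/2}A(z/\gamma)&=\tfrac43\tfrac Nn z+\bigO(n^{-2/3}|z|^2)
   =\tfrac43z+o(1),\\
 (n-N)\gamma^{-1/2}B(z/\gamma)&=s+o(1).
\end{align*}
This proves \eqref{local}.

The same reflection at the other endpoints shows that $V/2-U\asymp d^{3/2}$
and $G\asymp d^{1/2}$ just outside $S_V$. Since \eqref{varcond} is strict off
$S_V$, for each $x_0$ there is $\varepsilon>0$ with $V/2-U\ge\varepsilon G^3$
on $[0,x_0]$. On that interval
\[
 U_n-NV/2\le-\varepsilon NG^3+Cn^{1/3}G\le C.
\]
If $x_0$ is large enough, then for $x\ge x_0$ we have $U_n(x)\le2n\log x$ and
$NV(x)/2\ge3n\log x$. Together these bounds give \eqref{global}.
\end{proof}

\begin{lemma}\label{discrete}
There is a polynomial $Q$ of degree $n$, with zeros
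$t_1,\dots,t_n\in[0,b_J]$, such that $|Q(z)|\le n^Ce^{U_n(z)}$ for all
$z\in\mathbb C$, and $|Q(z)|\ge n^{-C}e^{U_n(z)}$ whenever
$\min_j|z-t_j|\ge n^{-2}$.
\end{lemma}

\begin{proof}
By \eqref{densities}, the density of $\nu_n$ can be negative only where
$d\le Cn^{-2/3}$, and the negative part of $\nu_n$ has mass $m_n=\bigO(1)$.
Let $t_j$ be the smallest $t$ with $\nu_n([0,t])=j$, and put
$Q(z)=e^{\ell_n}\prod_{j=1}^n(z-t_j)$. The function
\[
 D(t)=\#\{j:t_j\le t\}-\nu_n([0,t])
\]
vanishes at $0$ and at $b_J$. It satisfies $|D|\le1+m_n$, because
$\nu_n([0,t])$ never drops by more than $m_n$ below an earlier value.

Fix $z$ and let $\lambda(t)=\log\max(|z-t|,n^{-2})$. On $[0,b_J]$ this
function has at most two monotone pieces, and its total variation is at most
$2\log(1+n^2b_J)$. Integration by parts gives
\[
 \sum_{j=1}^n\lambda(t_j)-\int\lambda\,d\nu_n=-\int D\,d\lambda=\bigO(\log n).
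\]
By \eqref{densities} we have $|\nu_n|(I)\le Cn|I|^{1/2}$ for every interval
$I$, and so
\[
 \int\big(\lambda(t)-\log|z-t|\big)\,d|\nu_n|(t)
 =\int_0^{n^{-2}}|\nu_n|\big(\{t:|z-t|<\rho\}\big)\frac{d\rho}\rho\le C.
\]
Thus $\ell_n+\sum_j\lambda(t_j)=U_n(z)+\bigO(\log n)$, uniformly in $z$. The
left-hand side is at least $\log|Q(z)|$, with equality if
$\min_j|z-t_j|\ge n^{-2}$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

Let $\cH_n$ be the space of functions
\begin{equation}\label{Hn}
 h(z)=\gamma^{-(1+\alpha)/2}\,p(z/\gamma)\,e^{-\frac N2V(z/\gamma)},
 \qquad \deg p<n.
\end{equation}
They are defined on $[0,\infty)$ and analytic for $|z|\le2n^{1/4}$. With the
norm from \eqref{space} we have
$\|h\|^2=\int_0^\infty|p|^2x^\alpha e^{-NV}dx$. The polynomials
$p_0,\dots,p_{n-1}$ thus give a real orthonormal basis
$\varphi_0,\dots,\varphi_{n-1}$ of $\cH_n$. The left-hand side of
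\eqref{limit} equals $(xy)^{\alpha/2}k_n(x,y)$, where
\[
 k_n(z,w)=\sum_{j=0}^{n-1}\varphi_j(z)\varphi_j(w).
\]

\begin{proposition}\label{upper}
There is a constant $C$ with the following property. For every compact
$K\subset\mathbb C$ and all $n\ge n_0(K)$,
\[
 |h(z)|\le C(1+|z|)^{\frac14-\frac\alpha2}\,|e^{\theta(z)}|\,\|h\|,
 \qquad h\in\cH_n,\quad z\in K.
\]
\end{proposition}

\begin{proof}
Let $h$ and $p$ be related by \eqref{Hn}. The function
\[
 \tfrac\alpha2\log|z|+\sum_{j=1}^J\tau_j\log|z-b_j|-U_n(z)-(J+|\alpha|)G(z)
\]
is harmonic in $\mathbb C\setminus S_V$. Choose $\tau_j\in[0,1)$ so that the
period of its conjugate around $[a_j,b_j]$ is a multiple of $2\pi$. Then it
equals $\log|F|$ for a single-valued analytic function $F$ on
$\mathbb C\setminus S_V$.

The product $pF$ is $\bigO(1/z)$ at infinity. Its modulus extends
continuously to $\mathbb C\setminus\{0\}$ and is $\bigO(|z|^{\alpha/2})$ at
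$0$. On $S_V$ we have $|F(t)|\le Ct^{\alpha/2}e^{-NV(t)/2}$. We apply Cauchy's
formula on contours that shrink to $S_V$, and then the Cauchy--Schwarz
inequality:
\[
 |p(z)F(z)|\le\frac1\pi\int_{S_V}\frac{|p(t)|\,|F(t)|}{|t-z|}\,dt
 \le C\|h\|\,|\Im z|^{-1/2}.
\]
For $|z|\le b_1/2$ we have $|F(z)|\ge C^{-1}|z|^{\alpha/2}e^{-U_n(z)}$. After
rescaling, \eqref{local} therefore gives
\begin{equation}\label{offaxis}
 |h(\zeta)|\,|\zeta|^{\alpha/2}\,|\Im\zeta|^{1/2}\le C\|h\|\,|e^{\theta(\zeta)}|
\end{equation}
for nonreal $\zeta$ in any given compact set, once $n$ is large. The constant
does not depend on that set.

Now average the logarithm of \eqref{offaxis} over the circle
$|\zeta-z|=\rho$, where $\rho=(1+|z|)^{-1/2}$. The mean of $\log|h|$ is at
least $\log|h(z)|$. The mean of $\log|\zeta|$ is
$\log\max(|z|,\rho)=\log(1+|z|)+\bigO(1)$, and that of $\log|\Im\zeta|$ is at
least $\log(\rho/2)$. Finally $\Re\theta(\zeta)\le\Re\theta(z)+C$ on the
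circle, since $\theta'=\bigO(|z|^{1/2})$ at infinity. The proposition follows.
\end{proof}

The next lemma is the main point. A slight change of any $h\in\cH$ makes it
much smaller than $e^\theta$ on the whole of a large circle. We write $\chi_R$
for the indicator function of $[0,R]$.

\begin{lemma}\label{damping}
For $h\in\cH$, $0<\delta<1$ and $R\ge2$, put
\[
 h_{\delta,R}(z)=h(z-\delta)\,e^{-\delta z/\sqrt R}.
\]
Then, with $C$ independent of $R$,
\begin{equation}\label{small}
 |h_{\delta,R}(z)|\le CR^Ce^{-\delta\sqrt R}\,|e^{\theta(z)}|
 \qquad\text{for }|z|=R,
\end{equation}
and
\begin{equation}\label{close}
 \lim_{\delta\to0}\lim_{R\to\infty}\|\chi_Rh_{\delta,R}-h\|=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $|z|=R$ and $\rho=\Re\sqrt{-z}$. Then $0\le\rho\le\sqrt R$ and
$\Re z=R-2\rho^2$. Since $\theta'(z)=2\sqrt{-z}+\bigO(|z|^{-1/2})$, we have
$\Re\theta(z-\delta)=\Re\theta(z)-2\delta\rho+\bigO(1)$. So \eqref{small}
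follows from \eqref{space} and
\[
 2\rho+\frac{\Re z}{\sqrt R}
 =\sqrt R+2\rho\Big(1-\frac\rho{\sqrt R}\Big)\ge\sqrt R .
\]
For $x_0\ge2$ and $0<\delta<1$ we have
$\int_{x_0}^\infty|h(x-\delta)|^2x^\alpha dx\le
C\int_{x_0-1}^\infty|h|^2x^\alpha dx$. By dominated convergence the inner
limit in \eqref{close} is $\|h(\cdot-\delta)-h\|$. This tends to $0$ with
$\delta$, by the same tail bound and the continuity of $h$.
\end{proof}

\begin{proposition}\label{lower}
For every $h\in\cH$ there are $h_n\in\cH_n$ with $\|h_n-h\|\to0$.
\end{proposition}

\begin{proof}
Fix $\delta\in(0,1)$. Let $Q$ be as in Lemma~\ref{discrete} and put
$W(z)=Q(z/\gamma)e^{-\frac N2V(z/\gamma)}$. Choose $R\in[n^{1/4},2n^{1/4}]$
so that $|R/\gamma-t_j|\ge n^{-2}$ for all $j$. This is possible because the
excluded values have measure at most $2\gamma/n$. By Lemma~\ref{discrete} and
\eqref{local}, on the circle $|z|=R$ we have
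$|W|\ge n^{-C}e^{-o(\sqrt R)}|e^\theta|$. Since $\sqrt R\ge n^{1/8}$, it
follows from \eqref{small} that for large $n$
\begin{equation}\label{quotient}
 |h_{\delta,R}(z)/W(z)|\le e^{-\delta\sqrt R/2},\qquad |z|=R.
\end{equation}
Following Hermite's interpolation formula, we define
\[
 h_n(x)=\frac{e^{-\frac N2V(x/\gamma)}}{2\pi i}\oint_{|z|=R}
 \frac{Q(z/\gamma)-Q(x/\gamma)}{z-x}\,\frac{h_{\delta,R}(z)}{W(z)}\,dz.
\]
The integral is a polynomial in $x$ of degree less than $n$, so
$h_n\in\cH_n$. For $x\ge0$, $x\ne R$, Cauchy's formula gives
\[
 h_n(x)-\chi_R(x)h_{\delta,R}(x)
 =-\frac{W(x)}{2\pi i}\oint_{|z|=R}\frac{h_{\delta,R}(z)}{W(z)}\,\frac{dz}{z-x}.
\]
By \eqref{quotient}, Lemma~\ref{discrete} and \eqref{global}, the modulus of
the right-hand side is at most
\[
 n^Ce^{-\delta\sqrt R/2}\,(1+x/\gamma)^{-1-\alpha/2}
 \Big(1+\log^+\frac R{|x-R|}\Big).
\]
The norm of this function is at most $n^Ce^{-\delta\sqrt R/2}$, with a larger
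$C$, and so it tends to $0$. Hence
\[
 \limsup_{n\to\infty}\dist(h,\cH_n)\le\lim_{R\to\infty}\|\chi_Rh_{\delta,R}-h\|.
\]
Let $\delta\to0$ and use \eqref{close}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
There is at most one $k$ as in the theorem. Indeed, if $k$ and $\tilde k$ both
qualify and $h_0=k(\cdot,w)-\tilde k(\cdot,w)$, then \eqref{reproducing} with
$h(z)=\overline{h_0(\bar z)}$ gives $\|h_0\|=0$.

By Proposition~\ref{upper}, the quantities
\[
 \|k_n(\cdot,w)\|^2=\sum_j|\varphi_j(w)|^2=\max_{h\in\cH_n,\ \|h\|=1}|h(w)|^2
\]
are locally bounded in $w$, uniformly for large $n$. So the $k_n$ are locally
bounded on $\mathbb C^2$. By Montel's theorem, every subsequence has a further
subsequence that converges locally uniformly to an entire function $k$. Fix
$w$. Fatou's lemma and Proposition~\ref{upper} show that $k(\cdot,w)\in\cH$.
Being bounded in norm, $k_n(\cdot,w)$ also converges weakly to $k(\cdot,w)$ in
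$L^2(x^\alpha dx)$ along the subsequence.

Let $h\in\cH$, and take $h_n$ from Proposition~\ref{lower}. By
Proposition~\ref{upper} the $h_n$ form a normal family. Each of its limits
agrees with $h$ on $(0,\infty)$, and hence everywhere. Thus $h_n(w)\to h(w)$.
Passing to the limit in
\[
 h_n(w)=\int_0^\infty h_n(x)\,k_n(x,w)\,x^\alpha\,dx
\]
we obtain \eqref{reproducing}. By uniqueness the whole sequence $k_n$
converges to $k$, locally uniformly on $\mathbb C^2$. This proves
\eqref{limit}. It also proves that $k$ exists for every $s$, since we may take
$V(x)=\frac12(x-2)^2$ and any $L$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec4}

We start with the facts that we need about \eqref{PII}, where
$\beta=\alpha+\frac12>-\frac12$. Let $\Gamma_1,\dots,\Gamma_4$ be the rays
with arguments $\frac\pi6$, $\frac{5\pi}6$, $-\frac{5\pi}6$, $-\frac\pi6$,
oriented away from $0$. Let $\Omega_1,\dots,\Omega_4$ be the sectors between
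them that contain $1$, $i$, $-1$, $-i$. We use the Pauli matrices
$\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$.

\begin{theorem}[{\cite[Theorem 1.1 and Section 2]{CKV}; see also
\cite{FN,FIKN}}]\label{thmPII}
The Hastings--McLeod solution $q$ has no real poles. For each
$s\in\mathbb R$ there is a unique $2\times2$ matrix function $\Psi$, analytic
off the four rays, with the following properties.
\begin{itemize}
\item[(a)] The boundary values from the left and the right satisfy
$\Psi_+=\Psi_-M_j$ on $\Gamma_j\setminus\{0\}$, where
\[
 M_1=M_3^T=\begin{pmatrix}1&0\\e^{-\pi i\beta}&1\end{pmatrix},\qquad
 M_2=M_4^T=\begin{pmatrix}1&0\\-e^{\pi i\beta}&1\end{pmatrix}.
\]
\item[(b)] $\Psi(\zeta)=(I+\bigO(1/\zeta))e^{-i(\frac43\zeta^3+s\zeta)\sigma_3}$
as $\zeta\to\infty$.
\item[(c)] $\Psi(\zeta)=\bigO(|\zeta|^{-|\beta|})$ as $\zeta\to0$. The first
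column is $\bigO(|\zeta|^\beta)$ in $\Omega_2$, and the second column is
$\bigO(|\zeta|^\beta)$ in $\Omega_4$.
\end{itemize}
This function solves
\begin{equation}\label{Lax}
 \Psi'=\Lambda\Psi,\qquad \Lambda=\begin{pmatrix}
 -i(4\zeta^2+s+2q^2)&4\zeta q+2ir+\beta/\zeta\\
 4\zeta q-2ir+\beta/\zeta&i(4\zeta^2+s+2q^2)\end{pmatrix}.
\end{equation}
\end{theorem}

Since $\Lambda$ has trace zero, $\det\Psi=1$. The function
$\sigma_1\Psi(-\zeta)\sigma_1$ also satisfies (a)--(c), so it equals
$\Psi(\zeta)$. Let $X$ be the second column of $\Psi$. Let $Y$ be the first
column plus $e^{-\pi i\beta}X$ in $\Omega_1$, the first column in $\Omega_2$,
and the first column plus $e^{\pi i\beta}X$ in $\Omega_3$. By (a), both $X$
and $Y$ are analytic for $\Im\zeta\ge0$, $\zeta\ne0$. For $\zeta>0$ the
symmetry of $\Psi$ gives
\begin{equation}\label{symmetry}
 Y(\zeta)=\sigma_1X(-\zeta)+e^{-\pi i\beta}X(\zeta),\qquad
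 Y(-\zeta)=e^{\pi i\beta}\sigma_1Y(\zeta).
\end{equation}
For $z=\zeta^2$ with $0\le\arg\zeta\le\pi$, define the column vectors
\[
 u(z)=e^{\pi i\beta/2}\zeta^{-\alpha}\,T(\zeta)Y(\zeta),\qquad
 v(z)=e^{-\pi i\beta/2}\zeta^{\alpha}\,T(\zeta)X(\zeta),
\]
where
\[
 T(\zeta)=\frac12\begin{pmatrix}\zeta^{-1/2}&\zeta^{-1/2}\\
 -i\zeta^{1/2}&i\zeta^{1/2}\end{pmatrix}.
\]

\begin{lemma}\label{uv}
The function $u$ is entire, and $v$ is analytic in
$\mathbb C\setminus[0,\infty)$ with
\[
 \det(u,v)=i/2,\qquad v(x+i0)-v(x-i0)=x^\alpha u(x)\quad\text{for }x>0.
\]
We have $v=o(1/|z|)$ as $z\to0$. As $z\to\infty$,
\[
 u=\bigO\big(|z|^{\frac14-\frac\alpha2}|e^{\theta}|\big),\qquad
 v=\bigO\big(|z|^{\frac14+\frac\alpha2}|e^{-\theta}|\big).
\]
\end{lemma}

\begin{proof}
The determinant is $\det T\det\Psi=i/2$. For $x=\zeta^2$ with $\zeta>0$ we
have $T(e^{\pi i}\zeta)=-iT(\zeta)\sigma_1$. Since
$e^{\pi i\beta}=ie^{\pi i\alpha}$, the second identity in \eqref{symmetry}
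gives $u(x-i0)=u(x+i0)$. The first identity gives
\[
 v(x+i0)-v(x-i0)=e^{-\pi i\beta/2}\zeta^\alpha T(\zeta)
 \big(X(\zeta)+e^{\pi i\beta}\sigma_1X(-\zeta)\big)=x^\alpha u(x).
\]
By (c), $u$ has at most a pole at $0$. It stays bounded as $\zeta\to0$ in
$\Omega_2$, so it is entire. Also by (c),
$v=\bigO(|\zeta|^{\beta-|\beta|-1})=o(|\zeta|^{-2})$.

Finally, $\theta(z)=-i(\frac43\zeta^3+s\zeta)$, and $\Re\theta\ge0$ for large
$\zeta\in\Omega_1\cup\Omega_3$ with $\Im\zeta\ge0$. So (b) gives
$X=\bigO(|e^{-\theta}|)$ and $Y=\bigO(|e^{\theta}|)$, which proves the bounds
at infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Consider the entire function
\[
 \tilde k(z,w)=\frac{\det(u(z),u(w))}{\pi(z-w)}.
\]
By Lemma~\ref{uv} we have $\tilde k(\cdot,w)\in\cH$. Let $h\in\cH$, $w<0$ and
$R>2+|w|$. Apply the residue theorem to
$h_{\delta,R}(z)\det(v(z),u(w))/(z-w)$ in the disk $|z|<R$ slit along $[0,R)$.
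By Lemma~\ref{uv} the origin does not contribute, and
\[
 \int_0^Rh_{\delta,R}(x)\,\tilde k(x,w)\,x^\alpha dx
 =h_{\delta,R}(w)-\frac1\pi\oint_{|z|=R}
 h_{\delta,R}(z)\frac{\det(v(z),u(w))}{z-w}\,dz .
\]
The last integral is $\bigO(R^Ce^{-\delta\sqrt R})$ by \eqref{small}. Let
$R\to\infty$ and then $\delta\to0$. By \eqref{close}, $\tilde k(\cdot,w)$
satisfies \eqref{reproducing}. The uniqueness argument of Section~\ref{sec3}
gives $\tilde k(\cdot,w)=k(\cdot,w)$ for $w<0$. Both functions are entire, so
$\tilde k=k$. This proves \eqref{integrable} with
\[
 \begin{pmatrix}f(x)\\ g(x)\end{pmatrix}=x^{\alpha/2}u(x)
 =e^{\pi i\beta/2}\,T(\sqrt x)\,Y(\sqrt x).
\]

By \eqref{Lax}, this vector solves the linear system with matrix
$\frac1{2\zeta}(T'T^{-1}+T\Lambda T^{-1})$, where $\zeta=\sqrt x$. Here
$T'T^{-1}=-\sigma_3/(2\zeta)$ and
\[
 T\Lambda T^{-1}=\begin{pmatrix}
 4\zeta q+\beta/\zeta&(4\zeta^2+s+2q^2+2r)/\zeta\\
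 -\zeta(4\zeta^2+s+2q^2-2r)&-4\zeta q-\beta/\zeta\end{pmatrix},
\]
which gives \eqref{system}. For $\zeta\to+\infty$ it follows from (b) that
\[
 e^{\pi i\beta/2}Y(\zeta)=\begin{pmatrix}e^{-i\phi}\\ e^{i\phi}\end{pmatrix}
 +\bigO(1/\zeta),\qquad \phi=\tfrac43\zeta^3+s\zeta-\tfrac{\pi\beta}2,
\]
which gives \eqref{fgasympt}.

Suppose that another solution of \eqref{system} satisfies \eqref{fgasympt}.
Its difference from $(f,g)$ has components $\bigO(x^{-3/4})$ and
$\bigO(x^{-1/4})$. The Wronskian of this difference with $(f,g)$ is constant
and is $\bigO(x^{-1/2})$, so it vanishes. The difference is thus a multiple of
$(f,g)$. The multiple is zero because $f$ is not $\bigO(x^{-3/4})$.
\end{proof}

\end{document}
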